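\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A short proof of ill-posedness for Maxwell-Dirac]{A short proof of ill-posedness for the Maxwell-Dirac system below charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Maxwell-Dirac system in space dimension $d \le 3$ is ill posed for spinor data in $H^s$, $s<0$, and in $L^p$, $1 \le p < 2$. Selberg and Tesfahun proved this using a null form estimate and two boot-strap arguments. We replace all three by the fact that an interval expanding at the speed of light cannot lose charge. Inserted into d'Alembert's formula, this bounds the electric potential from below directly in terms of the initial spinor. The argument is the same for every dimension, mass and choice of Dirac matrices, and it removes the restriction to short times. A variant shows that the ill-posedness occurs near every datum.
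\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Maxwell-Dirac system
\begin{equation}\label{MD}
\left\{
\begin{aligned}
  &(-i\gamma^\mu \partial_\mu + M) \psi = A_\mu \gamma^\mu \psi,
  \\
  &\square A_\mu = \psi^* \gamma^0 \gamma_\mu \psi,
\end{aligned}
\right.
\end{equation}
on $\R^{1+d}$, $1 \le d \le 3$, with the initial conditions
\begin{equation}\label{Data}
  \psi(0,\cdot) = \psi_0, \qquad A_\mu(0,\cdot) = a_\mu, \qquad \partial_t A_\mu(0,\cdot) = b_\mu.
\end{equation}
The system couples a $\C^N$-valued spinor $\psi$ of mass $M \ge 0$ to real potentials $A_0,\dots,A_d$. Here $N=2$ if $d \le 2$ and $N=4$ if $d=3$. Repeated Greek indices are summed from $0$ to $d$, and indices are lowered with the metric $(g^{\mu\nu}) = \mathrm{diag}(1,-1,\dots,-1)$. Further, $\partial_0=\partial_t$, $\square = \partial_t^2-\Delta$, a star denotes the conjugate transpose, and the $\gamma^\mu$ are any $N \times N$ matrices with
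\begin{equation}\label{Matrices}
  \gamma^\mu \gamma^\nu + \gamma^\nu \gamma^\mu = 2 g^{\mu\nu} I,
  \qquad
  (\gamma^0)^* = \gamma^0, \qquad (\gamma^k)^* = - \gamma^k \quad (1 \le k \le d).
\end{equation}

Two features of the system matter below. The first is that the wave equations in \eqref{MD} are Maxwell's equations in the Lorenz gauge $\partial^\mu A_\mu = 0$. On the data, this gauge imposes the constraints
\begin{equation}\label{Constraints}
  b_0 = \sum_{k=1}^d \partial_k a_k, \qquad \sum_{k=1}^d \partial_k (\partial_k a_0 - b_k) = \abs{\psi_0}^2.
\end{equation}
The second is that the charge $\int \abs{\psi(t,x)}^2 \, dx$ is conserved, which makes $L^2$ the natural space for the spinor. This space is subcritical for the scaling when $d \le 2$, and critical when $d=3$.

Let us review the positive results. For $d=1$, global existence goes back to Chadam \cite{Chadam}, and solutions with $\psi_0 \in L^2$ were constructed in \cite{Bachelot, Huh, YouZhang, Selberg, ST1}. For $d=2$, global well-posedness with $\psi_0 \in L^2$ is due to D'Ancona and Selberg \cite{DS}. For $d=3$, D'Ancona, Foschi and Selberg \cite{DFS} obtained local well-posedness with $\psi_0 \in H^s$ for every $s>0$.

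Below $L^2$ the problem is ill posed, as Selberg and Tesfahun showed first for $d=1$ \cite{ST1} and then for $d \le 3$ \cite{ST2}. They smooth out a spinor with the singularity $\abs{x_1}^{-1/2}$ and prove that the potentials $A_0$ of the resulting solutions diverge. Their route is a pointwise lower bound on $\abs{\psi}$, obtained by a boot-strap argument. For this they need uniform bounds on $A_2,\dots,A_d$, which come from writing the system in components in each dimension, removing phases, and combining a null form estimate with another boot-strap argument.

Our purpose is to show that these steps can be omitted. The potential $A_0$ depends only on integrals of $\abs{\psi}^2$, and the continuity equation bounds such integrals from below, however large the other potentials are. We keep the data of \cite{ST2} and the reduction to one space variable made there, but use none of the results of that paper.

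The local form of charge conservation is well known. In one dimension it has been used for upper bounds in the existence theory; see You and Zhang \cite[Section 3]{YouZhang} and Selberg \cite[Section 2]{Selberg}. The closest precedent for our use of it is due to Cho and Lee \cite[Proposition 2.1]{ChoLee}. In a study of non-scattering for $d=3$, they compute the flux of charge through a backward light cone and conclude that the retarded potential of $\abs{\psi}^2$ at $(t,x)$ is at least $(8\pi t)^{-1} \int_{\abs{y-x}<t} \abs{\psi_0(y)}^2 \, dy$. Lemma \ref{KeyLemma} below is a one-dimensional relative of their inequality, which could take its place when $d=3$. We are not aware of an earlier application of such bounds to ill-posedness.

\section{Main results}

Following \cite{ST2}, we let $X_0$ stand for any of the spaces $H^s(\R^d)$, $s<0$, and $L^p(\R^d)$, $1 \le p < 2$, and we set
\begin{align*}
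  B &= \{ x \in \R^d \colon \abs{x} < 1 \},
  \\
  K &= \{ (t,x) \colon 0 \le t < 1, \; \abs{x} < 1-t \},
  \\
  K_T &= \{ (t,x) \in K \colon t \le T \}.
\end{align*}

The statements rely on the standard local theory of semilinear hyperbolic equations, in the following form. A subset of $[0,\infty) \times \R^d$ is \emph{causal} if, along with each point $(t,x)$, it contains the backward cone $\{ (s,y) \colon 0 \le s \le t, \; \abs{y-x} \le t-s \}$. Two $C^\infty$ solutions of \eqref{MD} on such a cone coincide if their data agree on its base. Any $C^\infty$ data have a $C^\infty$ solution on some relatively open causal set containing $\{0\} \times \R^d$. These solutions patch together on the union of all such sets, and the result is the \emph{maximal $C^\infty$ forward evolution} of the data.

Given $\Omega_0 \subset X_0$ and $T>0$, a \emph{solution map on $\Omega_0$ up to time $T$} will mean a map
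\[
  S \colon \Omega_0 \longrightarrow \mathcal D'(\mathrm{Int}(K_T))
\]
which assigns to each $\psi_0 \in \Omega_0 \cap C_c^\infty(\R^d)$ a $C^\infty$ solution $(\psi,A_\mu)$ of \eqref{MD} in $K_T$, whose data in $B$ are $\psi_0$ and $a_\mu=b_\mu=0$. The first statement is \cite[Theorem 1]{ST2}.

\begin{theorem}[Ill-posedness I]\label{Thm1}
Let $d \le 3$. There is a $\psi_0^{\mathrm{bad}} \in X_0 \setminus L^2(\R^d)$ such that no neighbourhood of $\psi_0^{\mathrm{bad}}$ in $X_0$ carries a continuous solution map, up to any time $T>0$.
\end{theorem}

It follows from the main theorem, which also covers data obeying the constraints.

\begin{theorem}[Ill-posedness II]\label{Thm2}
Let $d \le 3$. One can find $\psi_0^{\mathrm{bad}} \in X_0 \setminus L^2(\R^d)$ and data $\psi_{0,\varepsilon}, a_{\mu,\varepsilon}, b_{\mu,\varepsilon} \in C_c^\infty(\R^d)$, $\varepsilon>0$, with the following properties.
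\begin{itemize}
\item[(i)] As $\varepsilon \to 0$, the spinors $\psi_{0,\varepsilon}$ converge in $X_0$ to $\psi_0^{\mathrm{bad}}$.
\item[(ii)] For each $\varepsilon$, the domain of the maximal $C^\infty$ forward evolution $(\psi_\varepsilon,A_{\mu,\varepsilon})$ contains $K$.
\item[(iii)] If $\delta>0$, $(t,x) \in K$ and $t-\abs{x_1} \ge 2\delta$, then
\begin{equation}\label{Divergence}
  A_{0,\varepsilon}(t,x) \ge \frac{\delta}{2} \log\left( 1 + \frac{\delta}{\varepsilon} \right).
\end{equation}
In particular, $A_{0,\varepsilon} \to \infty$ as $\varepsilon \to 0$, uniformly on compact subsets of $K \cap \{ \abs{x} < t \}$.
\end{itemize}
In addition, one may require either that all the $a_{\mu,\varepsilon}$, $b_{\mu,\varepsilon}$ vanish, or that the data satisfy the constraints \eqref{Constraints} in $B$.
\end{theorem}

This contains \cite[Theorem 2]{ST2}, where the divergence is obtained in $K_T$ for a small $T$ depending on the mass. The same idea also gives a stronger form of Theorem \ref{Thm1}, with a separate proof that involves no construction of solutions.

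\begin{theorem}[Ill-posedness near every datum]\label{Thm3}
Let $d \le 3$. No nonempty open subset of $X_0$ carries a continuous solution map, up to any time $T>0$.
\end{theorem}

The proof of Theorem \ref{Thm2} has three steps.

\medskip
\emph{Step 1.} Smooth, compactly supported data in the single variable $x_1$ have a global smooth solution.

\medskip
\emph{Step 2.} For such a solution, with $a_0=b_0=0$, the potential $A_0$ dominates a weighted integral of $\abs{\psi_0}^2$.

\medskip
\emph{Step 3.} We insert data whose charge near $x_1=0$ tends to infinity.
\medskip

Step 1 is formulated in section \ref{ExistenceSection} and proved in section \ref{ExistenceProof}. Step 2 is the subject of section \ref{BoundSection}. Step 3 occupies sections \ref{DataSection} and \ref{IPsection}, the latter ending with the proofs of Theorems \ref{Thm1} and \ref{Thm3}.

\section{Existence for one-dimensional data}\label{ExistenceSection}

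By \eqref{Matrices}, each of the matrices $\alpha^\mu = \gamma^0\gamma^\mu$ is hermitian with square $I$, and $\alpha^0=I$. Consider fields that depend only on $t$ and $x_1$, and write $x=x_1$ in this section and the next. After the Dirac equation is multiplied by $i\gamma^0$, the system \eqref{MD} reads
\begin{equation}\label{MD1}
\left\{
\begin{aligned}
  (\partial_t + \alpha^1 \partial_x) \psi &= iH\psi, &\qquad H &= A_\mu \alpha^\mu - M\gamma^0,
  \\
  (\partial_t^2 - \partial_x^2) A_\mu &= J_\mu, & J_\mu &= \psi^* \gamma^0 \gamma_\mu \psi,
\end{aligned}
\right.
\end{equation}
where still $\mu=0,\dots,d$. The matrix $H$ is hermitian. The sources $J_\mu = \pm \psi^*\alpha^\mu\psi$ are real, with $\abs{J_\mu} \le J_0 = \abs{\psi}^2$.

\begin{theorem}\label{ExistenceThm}
For any data $\psi_0, a_\mu, b_\mu \in C_c^\infty(\R)$, the system \eqref{MD1} has a $C^\infty$ solution on $[0,\infty) \times \R$.
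\end{theorem}

This is known; see \cite{Chadam} for $d=1$, and \cite[Theorem 4]{ST2} for well-posedness in the charge class. Since only the existence of smooth solutions is needed here, integration along characteristics suffices to prove it.

\section{The Dirac current and a lower bound for the potential}\label{BoundSection}

For a smooth solution of \eqref{MD1}, put $\rho = \abs{\psi}^2$ and $j = \psi^*\alpha^1\psi$. Multiply the Dirac equation on the left by $2\psi^*$ and take the real part. As $\psi^*H\psi$ is real, the potentials and the mass drop out, and we have
\begin{equation}\label{Continuity}
  \partial_t \rho + \partial_x j = 0, \qquad \abs{j} \le \rho.
\end{equation}
The next lemma uses nothing else about the Dirac equation.

\begin{lemma}[Lower bound]\label{KeyLemma}
Every $C^\infty$ solution of \eqref{MD1} on $[0,\infty) \times \R$ with $a_0=b_0=0$ satisfies
\[
  A_0(t,x) \ge \frac14 \int_{\abs{y-x} \le t} \bigl( t - \abs{y-x} \bigr) \abs{\psi_0(y)}^2 \, dy.
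\]
\end{lemma}

\begin{proof}
For any $r \ge 0$, \eqref{Continuity} gives
\[
  \frac{d}{ds} \int_{\abs{y-x} \le r+s} \rho(s,y) \, dy
  = (\rho-j)(s,x+r+s) + (\rho+j)(s,x-r-s) \ge 0.
\]
So for $0 \le s \le t/2$, the charge in $\abs{y-x} \le t-s$ at time $s$ is at least the initial charge in $\abs{y-x} \le t-2s$. By d'Alembert's formula and $\rho \ge 0$,
\[
  A_0(t,x) = \frac12 \int_0^t \int_{\abs{y-x} \le t-s} \rho(s,y) \, dy \, ds
  \ge \frac12 \int_0^{t/2} \int_{\abs{y-x} \le t-2s} \abs{\psi_0(y)}^2 \, dy \, ds.
\]
Carrying out the integration in $s$ first, we obtain the claim.
\end{proof}

\section{Data for ill-posedness}\label{DataSection}

We return to $x \in \R^d$ and take the data from \cite[Section 5]{ST2}. Fix a unit vector $e \in \C^N$ and a real $\chi \in C_c^\infty(\R^d)$ equal to $1$ on $B$. For $\varepsilon>0$ let
\[
  \psi_{0,\varepsilon}(x) = \frac{\chi(x)}{(\varepsilon^2+x_1^2)^{1/4}} \, e,
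  \qquad
  \psi_0^{\mathrm{bad}}(x) = \frac{\chi(x)}{\abs{x_1}^{1/2}} \, e.
\]
Then $\psi_0^{\mathrm{bad}}$ lies in $L^p \setminus L^2$ for $1 \le p < 2$, and $\psi_{0,\varepsilon} \to \psi_0^{\mathrm{bad}}$ in $L^p$ by dominated convergence. Given $s<0$, choose $p \in (1,2)$ with $d(1/p-1/2) < -s$. By the Hausdorff-Young and H\"older inequalities, $L^p(\R^d)$ embeds continuously in $H^s(\R^d)$. Hence, for every choice of $X_0$,
\begin{equation}\label{Convergence}
  \psi_0^{\mathrm{bad}} \in X_0 \setminus L^2(\R^d), \qquad \psi_{0,\varepsilon} \to \psi_0^{\mathrm{bad}} \quad \text{in $X_0$ as $\varepsilon \to 0$}.
\end{equation}

All the data for the potentials are taken to be zero, except possibly $b_{1,\varepsilon}$, for which we choose
\[
  b_{1,\varepsilon} = 0 \qquad \text{or} \qquad b_{1,\varepsilon}(x) = - \chi(x) \log\left( x_1 + \sqrt{\varepsilon^2+x_1^2} \right).
\]
With the second choice, $-\partial_1 b_{1,\varepsilon} = (\varepsilon^2+x_1^2)^{-1/2} = \abs{\psi_{0,\varepsilon}}^2$ in $B$, so \eqref{Constraints} holds there. With either choice, the data belong to $C_c^\infty(\R^d)$, depend only on $x_1$ in $B$, and satisfy $a_{0,\varepsilon}=b_{0,\varepsilon}=0$.

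\section{Proof of ill-posedness}\label{IPsection}

\subsection{Proof of Theorem \ref{Thm2}}

Part (i) and the two alternatives for the data were checked in section \ref{DataSection}.

Restrict the data to the $x_1$-axis and apply Theorem \ref{ExistenceThm}. Viewed as independent of $x_2,\dots,x_d$, the resulting fields solve \eqref{MD} on $[0,\infty) \times \R^d$ and take the prescribed data in $B$. Let $\mathcal U$ be the domain of the maximal evolution. By uniqueness in backward cones, the two solutions agree on the causal set $K \cap \mathcal U$, so together they define a solution on the relatively open causal set $K \cup \mathcal U$. Maximality gives $K \subset \mathcal U$, which is (ii).

In $K$, therefore, $A_{0,\varepsilon}$ is the potential of the one-dimensional solution, and Lemma \ref{KeyLemma} applies. Let $(t,x) \in K$ with $t-\abs{x_1} \ge 2\delta$. Then $\delta<1$, and $t-\abs{y-x_1} \ge \delta$ whenever $\abs{y} \le \delta$. Thus
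\[
  A_{0,\varepsilon}(t,x) \ge \frac{\delta}{4} \int_{-\delta}^{\delta} \frac{dy}{\sqrt{\varepsilon^2+y^2}}
  \ge \frac{\delta}{2} \int_0^\delta \frac{dy}{\varepsilon+y}
  = \frac{\delta}{2} \log\left( 1 + \frac{\delta}{\varepsilon} \right).
\]
On a compact subset of $K \cap \{ \abs{x}<t \}$ the function $t-\abs{x_1}$ has a positive minimum, so a single $\delta$ serves for all its points. This proves (iii). \qed

\subsection{Proof of Theorem \ref{Thm1}}

Suppose that $S$ is a continuous solution map up to time $T$ on a neighbourhood of $\psi_0^{\mathrm{bad}}$, and use the data with $b_{1,\varepsilon}=0$. For small $\varepsilon$, $S[\psi_{0,\varepsilon}]$ is defined, and it equals $(\psi_\varepsilon,A_{\mu,\varepsilon})$ in $K_T$ by uniqueness. By \eqref{Convergence}, $A_{0,\varepsilon}$ must then converge in $\mathcal D'(\mathrm{Int}(K_T))$. However, \eqref{Divergence} gives $\iint A_{0,\varepsilon} \, \varphi \, dx \, dt \to \infty$ for any nonzero test function $\varphi \ge 0$ supported in the nonempty open set $\mathrm{Int}(K_T) \cap \{ \abs{x}<t \}$. \qed

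\subsection{Proof of Theorem \ref{Thm3}}

We repeat the argument of Lemma \ref{KeyLemma} with balls in place of intervals. Let $(\psi,A_\mu)$ be any $C^\infty$ solution of \eqref{MD} in $K_T$ with $a_0=b_0=0$ in $B$. Fix $\tau>0$ with $2\tau < \min(T,1/4)$.

Put $\rho=\abs{\psi}^2$ and $\mathbf j = (\psi^*\alpha^k\psi)_{k=1}^d$. As before, $\partial_t\rho + \nabla \cdot \mathbf j = 0$. For a unit vector $n \in \R^d$, the hermitian matrix $\sum_k n_k\alpha^k$ has square $I$ by \eqref{Matrices}, so $n \cdot \mathbf j \le \rho$. With $n$ the outer normal, we get
\begin{equation}\label{Balls}
  \frac{d}{ds} \int_{\abs{y} \le \frac12+s} \rho(s,y) \, dy = \int_{\abs{y} = \frac12+s} (\rho - n \cdot \mathbf j) \, d\sigma \ge 0 \qquad (0 \le s \le 2\tau).
\end{equation}
Since $d \le 3$, the formulas of d'Alembert, Poisson and Kirchhoff \cite[Section 2.4]{Evans} give
\[
  A_0(t,x) = \int_0^t \int \rho(s,x-z) \, dE_{t-s}(z) \, ds \quad \text{in $K_T$},
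\]
where $E_r$ is a positive measure of mass $r$ supported in $\abs{z} \le r$. In particular, $A_0 \ge 0$. If $\abs{z} \le t-s$ and $x$ ranges over $\abs{x} \le \frac12+t$, then $y=x-z$ covers the ball $\abs{y} \le \frac12+s$. Hence, by \eqref{Balls},
\[
  \int_{\abs{x} \le \frac12+t} A_0(t,x) \, dx
  \ge \int_0^t (t-s) \int_{\abs{y} \le \frac12+s} \rho(s,y) \, dy \, ds
  \ge \frac{t^2}{2} \int_{\abs{y} \le \frac12} \abs{\psi_0}^2 \, dy
\]
for $t \le 2\tau$. Fix a test function $\varphi \ge 0$ on $\mathrm{Int}(K_T)$ equal to $1$ on the compact set $\{ \tau \le t \le 2\tau, \; \abs{x} \le \frac12+t \}$. Then
\begin{equation}\label{Tested}
  \iint A_0 \, \varphi \, dx \, dt \ge \frac{\tau^3}{2} \int_{\abs{y} \le \frac12} \abs{\psi_0}^2 \, dy.
\end{equation}

A nonempty open set $\Omega_0 \subset X_0$ contains some $\phi \in C_c^\infty(\R^d)$, by density, and so it contains $\phi + \lambda\psi_0^{\mathrm{bad}}$ for some $\lambda>0$. The smooth data $\phi + \lambda\psi_{0,\varepsilon}$ converge to this point in $X_0$, while for them the right side of \eqref{Tested} tends to infinity. No solution map on $\Omega_0$ can therefore be continuous at $\phi + \lambda\psi_0^{\mathrm{bad}}$. \qed

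\section{Proof of existence}\label{ExistenceProof}

It remains to prove Theorem \ref{ExistenceThm}. Once more $x=x_1$, and $\norm{\cdot}_\infty$ denotes the supremum norm.

\subsection{The local result}

The following fact is classical (see \cite[Chapter 6]{Rauch} for the general theory). We include the usual proof for completeness.

\begin{lemma}\label{LocalLemma}
Let $\lambda_1,\dots,\lambda_n \in \{1,-1\}$, and let $F \colon \R^n \to \R^n$ be smooth with $F(0)=0$. For each $R>0$ there is a $\tau>0$ such that, whenever $g \in C_c^\infty(\R;\R^n)$ and $\norm{g}_\infty \le R$, the problem
\begin{equation}\label{Diagonal}
  (\partial_t + \lambda_k \partial_x) U_k = F_k(U) \quad (1 \le k \le n), \qquad U(0,\cdot) = g,
\end{equation}
has a smooth, compactly supported solution on $[0,\tau] \times \R$.
\end{lemma}

\begin{proof}
Give $\R^n$ the maximum norm. Let $L \ge 1$ bound the operator norm of $F'$ on the closed ball of radius $2R$, and put $\tau = 1/(2L)$. On $[0,\tau] \times \R$ define $U^0=0$ and
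\[
  U_k^{m+1}(t,x) = g_k(x-\lambda_k t) + \int_0^t F_k\bigl( U^m(s,x-\lambda_k(t-s)) \bigr) \, ds.
\]
By induction, the iterates are smooth, are bounded by $2R$, and vanish where $\mathrm{dist}(x,\mathrm{supp}\, g) > t$. They converge uniformly, since the iteration contracts by the factor $L\tau = 1/2$.

Let $r \ge 1$, and suppose that the $x$-derivatives of $U^m$ of order less than $r$ are bounded uniformly in $m$. By the chain rule, so is $\partial_x^r [F(U^m)] - F'(U^m)\partial_x^r U^m$. Thus
\[
  \norm{\partial_x^r U^{m+1}}_\infty \le C_r + \tfrac12 \norm{\partial_x^r U^m}_\infty,
\]
and $\norm{\partial_x^r U^m}_\infty \le 2C_r$ for all $m$. So each $x$-derivative is bounded uniformly in $m$. The identity $\partial_t U_k^{m+1} = -\lambda_k \partial_x U_k^{m+1} + F_k(U^m)$ extends this to each derivative in $(t,x)$. By the Arzel\`a-Ascoli theorem the limit is smooth, and it solves \eqref{Diagonal}.
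\end{proof}

To apply the lemma, write \eqref{MD1} as
\[
  (\partial_t + \alpha^1\partial_x)\psi = iH\psi, \qquad (\partial_t + \partial_x) A_\mu = W_\mu, \qquad (\partial_t - \partial_x) W_\mu = J_\mu,
\]
with $W_\mu(0,\cdot) = b_\mu + a_\mu'$. Expand $\psi$ in an orthonormal eigenbasis of $\alpha^1$, whose eigenvalues are $\pm 1$. The system then has the form \eqref{Diagonal}, where $U$ consists of the $A_\mu$, the $W_\mu$, and the real and imaginary parts of the components of $\psi$.

\subsection{The global result}

Fix $T>0$, and consider a smooth, compactly supported solution on $[0,T'] \times \R$, where $T' \le T$. Integration of \eqref{Continuity} shows that $\norm{\psi(t)}_{L^2} = \norm{\psi_0}_{L^2}$. As $\abs{J_\mu} \le \abs{\psi}^2$, d'Alembert's formula gives
\[
  \norm{A_\mu(t)}_\infty \le \norm{a_\mu}_\infty + \frac12 \norm{b_\mu}_{L^1} + \frac{T}{2} \norm{\psi_0}_{L^2}^2.
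\]
So $H$ is bounded, and integrating along the characteristics we find
\[
  \norm{\psi(t)}_\infty \le C + C \int_0^t \norm{\psi(s)}_\infty \, ds,
  \qquad
  \norm{W_\mu(t)}_\infty \le C + \int_0^t \norm{\psi(s)}_\infty^2 \, ds,
\]
with $C$ depending only on $T$, $M$ and the data. Gr\"onwall's inequality bounds $\psi$, and the second estimate then bounds $W_\mu$. Hence $\norm{U(t)}_\infty \le R$, with $R$ independent of $T'$.

Lemma \ref{LocalLemma} can therefore be applied repeatedly, with a fixed time step, until time $T$ is reached. The pieces join smoothly, because \eqref{Diagonal} expresses all time derivatives through $x$-derivatives. Continuing in this way for $T=1,2,\dots$ proves Theorem \ref{ExistenceThm}. \qed

\end{document}
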